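\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\defd#1{{\bf #1}}
\def\Z{\mathbb Z}
\def\br#1{\langle #1\rangle}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Boundary monomers beyond planarity:\\ anomalous exponents and failure of the Wick rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giuliani, Jauslin and Lieb proved that the boundary monomer correlations of a planar dimer model obey the fermionic Wick rule, and asked whether their scaling limit survives perturbations that violate planarity. We show that it does not, and we find the new limit in an interacting model. For honeycomb dimers with the five-vertex interaction, of weak or strong coupling, we compute the asymptotics of all boundary monomer correlations on the half-plane and on the half-cylinder. They are given by a conformally covariant product formula with an explicit amplitude and an explicit exponent $\nu\in(0,4)$, and the Wick rule holds only at the free point. For the square lattice with crossing edges of arbitrarily small positive weight, we prove inequalities, uniform in the volume, which rule out the free-fermion limit.
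\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A {\it dimer covering} of a graph is a set of edges that covers each vertex once. Let $Z(X)$ be the weighted number of dimer coverings after a set $X$ of vertices, the {\it monomers}, has been removed. The ratios $Z(X)/Z(\emptyset)$ are the {\it monomer correlations} at close packing. On a planar graph, $Z(\emptyset)$ is a Pfaffian \cite{Ka63}. Giuliani, Jauslin and Lieb \cite{GJL16} extended this to monomers on the boundary, and deduced the {\it Wick rule}: every boundary correlation is the Pfaffian of the two-point functions (see \cite{ALW17} for another proof). On the half-plane square lattice the two-point function decays like $1/(\mathrm{distance})$, and the scaling limit is that of a free fermion \cite{PR08}.

These results rest on planarity. It is asked in \cite[section 1]{GJL16} whether the scaling limit is stable under perturbations that violate it, for instance crossing edges of small weight. For the Ising model, whose boundary spins obey the same Wick rule \cite{GBK78}, the corresponding question has a positive answer. The Wick rule re-emerges at large distances in critical finite-range ferromagnets \cite{ADTW19}, and the boundary scaling limit is unchanged by weak interactions \cite{CGG24}.

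For dimers, much is known about the height function and about bulk dimer correlations. Weakly interacting \cite{GMT17,GMT20} and weakly non-planar \cite{GRT22} dimers have Gaussian height fluctuations and an anomalous bulk exponent. Non-perturbative results on the height function of the six-vertex model were obtained recently \cite{DKLM26,ADHLM26,OAI26}. Bosonization suggests that boundary exponents should be anomalous too \cite{KF92}, but we know of no determination of the boundary monomer exponent in an interacting or non-planar dimer model.

In this work we answer the question in the negative, in two ways. First, for an interacting dimer model, we compute the scaling limit of every boundary monomer correlation, with no weak coupling assumption. Second, we show that crossing edges of arbitrarily small {\it positive} weight already destroy the free-fermion limit.
\bigskip

{\bf Remarks}:
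\begin{itemize}
\item Our interacting model is the five-vertex model, whose free energy was computed in \cite{NK94,HWKK96} and whose surface tension and limit shapes were found in \cite{GKW21,KP22}. Determinant formulas for its partition function on a rectangle are given in \cite{GKWZ26}. The boundary functions of \cite{CMMOP26} concern scalar-product boundary conditions, for which the model has a limit shape with frozen regions. Here the boundary is flat and carries any number of monomers.
\item The determinantal form of the Bethe vectors is known, see \cite{MS13}. Their simplification on a flat configuration has been used for the exclusion process on a ring \cite{BL18}. The new points are the formula for monomer insertions and its asymptotic analysis.
\item The argument for positive weights uses the loop representation of \cite{BKW76} and a quantum group current \cite{PS90,BF91,IWWZ13}. Summing such a current along the boundary and exploiting the signs of the coefficients is an idea of \cite{DS12}.
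\end{itemize}
\bigskip

We now define the first model. Take the honeycomb lattice on a cylinder, with black vertices $b(x,h)$ and white vertices $w(x,h)$, where $x\in\Z_{2n}$ and $0\le h\le L$. Its edges are of three kinds:
$$
\{b(x,h),w(x,h)\},\qquad \{w(x,h),b(x,h+1)\},\qquad \{w(x,h),b(x+1,h+1)\},
$$
which we call \defd{vacant}, \defd{staying} and \defd{moving}. Delete $b(x,0)$ and $w(x,L)$ for every even $x$. A covering has a weight $a>0$ for each moving dimer, and a weight $g>0$ for each pair of moving dimers that start at $w(x,h)$ and $w(x+1,h)$. The planar model is $g=1$. The \defd{coupling} is
\begin{equation}
\alpha:=a(g-1).
\end{equation}
A monomer at $x\in\Z_{2n}$ sits on the boundary vertex $w(x,0)$ if $x$ is even, and on $b(x,0)$ if $x$ is odd. Its \defd{charge} is $(-1)^x$. For a set $X$ of total charge zero, let
\begin{equation}
M_n(X):=\lim_{L\to\infty}\frac{Z(X)}{Z(\emptyset)},\qquad M_\infty(X):=\lim_{n\to\infty}M_n(X)
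\end{equation}
be the correlations on the half-cylinder and on the half-plane.

We parametrize the coupling by $\kappa\in(-1,1)$, setting
\begin{equation}
\alpha=\frac{2\kappa}\rho,\qquad \log\rho:=\frac2\pi\int_0^\kappa\frac{\arcsin s}s\,ds,\qquad \gamma:=\frac2\pi\arccos\kappa .
\label{eqparam}\end{equation}
Since $d\alpha/d\kappa=2\gamma/\rho>0$, and $\rho\to2^{\pm1}$ as $\kappa\to\pm1$, this is a bijection from $(-1,1)$ onto $(-4,1)$. For $t\in[-\pi,\pi]$ let
\begin{equation}
f(t):=2\log\rho+it-2\arcsinh(\kappa e^{it/2}),\qquad V(t):=f(t)-i\gamma t .
\label{eqf}\end{equation}
Then $V(\pi)=V(-\pi)$, and integrating the series of $\arcsinh$ term by term gives $\int_{-\pi}^\pi V=0$. Let $\hat V_k:=\frac1{2\pi}\int_{-\pi}^\pi V(t)e^{-ikt}dt$, let $G$ be the Barnes function, and put
\begin{equation}
E(\gamma,V):=G(1+\gamma)\,G(1-\gamma)\exp\sum_{k\ge1}\Big(k\hat V_k\hat V_{-k}+\gamma(-1)^k(\hat V_k-\hat V_{-k})\Big).
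\label{eqE}\end{equation}

\begin{theorem}[Main result]\label{theomain}
Let $-4<\alpha<1$, $\alpha\ne0$, and $m\ge1$. Set
\begin{equation}
\nu:=\gamma^2=\Big(\frac2\pi\arccos\kappa\Big)^2,\qquad A:=\frac{E(\gamma,V)}\alpha .
\end{equation}
Then $A>0$, and for $X=\{x_1,\dots,x_{2m}\}$ with charges $q_i=(-1)^{x_i}$ summing to zero,
\begin{equation}
\boxed{\ M_n(X)=(1+o(1))\,A^m\prod_{i<j}\Big|\frac n\pi\sin\frac{\pi(x_i-x_j)}{2n}\Big|^{\nu q_iq_j}\ }
\label{eqmain}\end{equation}
as the smallest distance between two monomers tends to infinity, uniformly in $n$ and $X$. The limit $M_\infty(X)$ exists and satisfies the same formula, with $|x_i-x_j|/2$ in place of $|\frac n\pi\sin\frac{\pi(x_i-x_j)}{2n}|$.
\end{theorem}

\noindent{\bf Remarks}:
\begin{itemize}
\item The exponent decreases from $4$ to $0$ as $\alpha$ goes from $-4$ to $1$, and $\nu=1-\frac2\pi\alpha+O(\alpha^2)$. As $\alpha\to0$, $A\to1/\pi$, and the product becomes a Cauchy determinant.
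\item The half-cylinder formula is the conformal image of the half-plane formula, with weight $\nu/2$ at each monomer.
\item The correlations $M_\infty(X)$ are explicit finite determinants, see proposition~\ref{propdet}.
\item Kenyon and Prause \cite{KP22} found that the Hessian of the surface tension has determinant $\theta^4/\pi^2$, where the angle $\theta$ is read off from the endpoint of the curve of Bethe roots. At our density $\theta=\pi\gamma$, so $\pi\nu$ is the square root of that determinant, as the Coulomb gas picture predicts.
\item The model with $\alpha=2\epsilon$ is also a pure dimer model with extra edges of weight $\pm\epsilon$, half of which are crossing edges, see appendix~\ref{appcross}. Some of these weights are negative, which is why we treat positive weights separately below.
\end{itemize}

\begin{corollary}[Failure of the Wick rule]\label{corwick}
Let $x_1,\dots,x_4$ be in cyclic order, with alternating charges. Let $\ell_{ij}:=|\sin\frac{\pi(x_i-x_j)}{2n}|$ and $\xi:=\ell_{12}\ell_{34}/(\ell_{13}\ell_{24})\in(0,1)$. In the limit of theorem~\ref{theomain},
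\begin{equation}
\frac{M_n(x_1,x_2,x_3,x_4)}{M_n(x_1,x_2)M_n(x_3,x_4)+M_n(x_1,x_4)M_n(x_2,x_3)}=\frac{1+o(1)}{\xi^\nu+(1-\xi)^\nu}.
\end{equation}
\end{corollary}
The Wick rule would make this ratio equal to $1$. For $\alpha\neq0$ its limit differs from $1$ at every $\xi\in(0,1)$.
\bigskip

The second model lives on the rectangle $\{1,\dots,2L\}\times\{1,\dots,2L'\}$ of the square lattice, with edge weights $1$. The site $(i,j)$ is black if $i+j$ is even. A \defd{cell} is a unit square of the rectangle whose lower left corner is black. Inside each cell we add a black and a white vertex, joined by an edge of weight $1$. We also join each of them, by edges of weight $\epsilon$, to the two corners of the opposite colour. Each cell becomes a copy of $K_{3,3}$. At $\epsilon=0$ we recover the uniform dimer model on the rectangle.

Write $M(X):=Z(X)/Z(\emptyset)$. Let $\Gamma$ be the bottom side without its two corners, ordered from left to right. Let $x_1<x_2<x_3$ be pairwise non-adjacent sites of $\Gamma$, with $x_1,x_3$ white and $x_2$ black. For a black boundary site $y\ne x_2$, the \defd{Wick defect} is
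\begin{equation}
\mathcal W(y):=M(x_1,x_2,x_3,y)-s_1(y)M(x_1,y)M(x_2,x_3)-s_3(y)M(x_3,y)M(x_1,x_2).
\label{eqW}\end{equation}
Here $s_1=-1$ for $y\in\Gamma$ between $x_2$ and $x_3$, $s_3=-1$ for $y\in\Gamma$ between $x_1$ and $x_2$, and both signs are $+1$ otherwise. By \cite{GJL16}, $\mathcal W\equiv0$ at $\epsilon=0$.

\begin{theorem}[Positive weights]\label{theopos}
For all $0<\epsilon\le1$, all $L,L'$, and all $x_1,x_2,x_3$ as above,
\begin{align}
\sum_{y\in\Gamma}M(x_1,y)&\le\frac{20}{\epsilon^4}\sum_{y\notin\Gamma}M(x_1,y),\label{eqpos1}\\
\sum_{y\ne x_2}|\mathcal W(y)|&\ge\frac{\epsilon^4}{10}\,M(x_2,x_3)\sum_{y\in\Gamma,\ x_2<y<x_3}M(x_1,y),\label{eqpos2}
\end{align}
where all sums are over black boundary sites.
\end{theorem}

To draw the consequences, let $L=L'\to\infty$, rescale the boundary by $1/L$, and view functions of $y$ as step functions on it. Let $x_1,x_2,x_3$ converge to distinct interior points of the bottom side, and let $B_L>0$ be any normalization.

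\begin{corollary}[Instability]\label{corpos}
Let $0<\epsilon\le1$.
\begin{enumerate}
\item If $B_LM(x_1,\cdot)$ is bounded in $L^1$ on the three other sides, then any almost everywhere limit of it on the bottom side is integrable. In particular, it cannot have the free-fermion singularity $1/(\mathrm{distance})$.
\item Suppose that $B_LM(x_1,\cdot)$ and $B_LM(x_3,\cdot)$ converge in $L^1$ to positive functions, and that $B_LM(x_1,x_2)$ and $B_LM(x_2,x_3)$ converge to positive numbers. Then $B_L^2\mathcal W$ does not tend to $0$ in measure.
\end{enumerate}
\end{corollary}

\noindent{\bf Remark}: We do not prove that the second model has a scaling limit. We expect a product formula as in~(\ref{eqmain}), with $\nu=\frac2\pi\arccos\frac{\epsilon^4}{(1+\epsilon^2)^2}$. Both models are integrable, and our proofs do not cover general perturbations.
\bigskip

The proof of theorem~\ref{theomain} starts from the fact that a boundary monomer correlation is a ratio of two components of the leading eigenvector of the transfer matrix. We rewrite this ratio as a determinant whose rows are Fourier coefficients of different powers of the discontinuous symbol $e^f$. By interpolation we factor out an explicit Vandermonde determinant, which produces the power law. What remains is a Hilbert--Schmidt perturbation of the identity localized near the monomers, and it contributes only to the amplitude.

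The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{secprelim} derives the determinant formula, states a theorem on determinants, and deduces theorem~\ref{theomain} and corollary~\ref{corwick}.
\item Section~\ref{secdet} proves the theorem on determinants.
\item Section~\ref{secpos} proves theorem~\ref{theopos} and corollary~\ref{corpos}.
\item Appendix~\ref{appconst} evaluates a constant, appendix~\ref{appcross} realizes the interaction by extra edges, and appendix~\ref{appex} works out two small examples.
\end{itemize}

\section{Preliminaries}\label{secprelim}

Throughout sections~\ref{secprelim} and~\ref{secdet} we write
\begin{equation}
t_j:=\frac{\pi(2j-n-1)}n\quad(1\le j\le n),\qquad S(y):=\frac n\pi\sin\frac{\pi y}n .
\end{equation}
For $y_1,\dots,y_n\in\mathbb C$, the Vandermonde formula reads
\begin{equation}
\det\big[e^{iy_kt_j}\big]_{k,j}=\prod_{k<l}2i\sin\frac{\pi(y_l-y_k)}n .
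\label{eqvdm}\end{equation}

\subsection{The leading eigenvector}

Say that there is a \defd{particle} at $x$ in row $h$ if $w(x,h)$ is matched to a vertex of row $h+1$. Row $0$ has $n$ particles, located at the even sites not in $X$ and at the odd sites in $X$. We label them so that $p_k<p_{k+1}$ and $p_{k+n}=p_k+2n$. From one row to the next, each particle stays or moves one step to the right, and particles never meet. The transfer matrix is therefore
\begin{equation}
(T\Psi)(p)=\sum_{e}a^{|e|}g^{N(p,e)}\,\Psi(p+e).
\end{equation}
The sum is over $e\in\{0,1\}^n$ such that the particles of $p+e$ are distinct, and $N(p,e)$ counts the adjacent pairs that both move. This matrix is non-negative and irreducible, and has a positive diagonal. By the Perron--Frobenius theorem,
\begin{equation}
M_n(X)=\Psi(p)/\Psi(p^0),\qquad p^0_k:=2k,
\label{eqratio}\end{equation}
where $\Psi$ is the positive eigenvector of $T$ and $p$ is the configuration of row $0$.

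For $\kappa\in(-1,1)$ define the real numbers $\rho_n$, $\alpha_n$ and the complex numbers $z_j$ by
\begin{equation}
\log\rho_n:=\frac1n\sum_j\arcsinh(\kappa e^{it_j/2}),\qquad\alpha_n:=\frac{2\kappa}{\rho_n},\qquad
z_j:=\rho_ne^{it_j/2-\arcsinh(\kappa e^{it_j/2})}.
\end{equation}
Set $u_j:=1-\alpha_nz_j$. The number $r=e^{-\arcsinh\sigma}$ satisfies $r^2=1-2\sigma r$, so
\begin{equation}
z_j^2/u_j=\rho_n^2e^{it_j},\qquad\prod_jz_j=1 .
\label{eqroots}\end{equation}

\begin{lemma}\label{lembethe}
Suppose that $\alpha=\alpha_n(\kappa)$. For $p\in\Z^n$ let $\Psi(p):=\det[z_j^{p_k}u_j^{-k}]_{k,j}$. Then $\Psi/\Psi(p^0)$ restricts to the positive eigenvector of $T$. Moreover, $\Psi$ is invariant under cyclic relabeling, and
\begin{equation}
\Psi(\dots,y,y,\dots)=\alpha\,\Psi(\dots,y,y+1,\dots).
\label{eqpush}\end{equation}
\end{lemma}

\underline{Proof}: Replacing $p$ by $(p_2,\dots,p_n,p_1+2n)$ permutes the rows cyclically, multiplies column $j$ by $u_j$, and multiplies one row by $(z_j^2/u_j)^n=(-1)^{n-1}\rho_n^{2n}$. Since $\prod_ju_j=\rho_n^{-2n}$ by~(\ref{eqroots}), $\Psi$ is unchanged. Equation~(\ref{eqpush}) holds because $z_j^yu_j^{-k-1}(1-\alpha z_j)=z_j^yu_j^{-k}$, so that the difference of its two sides is a determinant with two equal rows.

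By multilinearity,
$$
\sum_{e\in\{0,1\}^n}a^{|e|}\Psi(p+e)=\prod_j(1+az_j)\,\Psi(p).
$$
Consider a maximal block of adjacent particles, and its leftmost particle that moves. The next particle of the block either moves, with weight $a$, or stays. If it stays, then~(\ref{eqpush}) moves it, with weight $\alpha$. Altogether it moves with weight $a+\alpha=ag$, and the same then applies to the following particle. Hence the left side equals $(T\Psi)(p)$, and $\Psi$ is an eigenvector.

By~(\ref{eqroots}) and~(\ref{eqvdm}), $\Psi(p^0)\ne0$. The vector $\Psi/\Psi(p^0)$ is continuous in $\kappa$ and does not depend on $a$. It is real, since conjugation permutes the $z_j$. At $\kappa=0$ it is positive by~(\ref{eqvdm}). Take $a$ so large that $g=1+\alpha_n/a>0$ on the whole interval from $0$ to $\kappa$. A non-zero, non-negative eigenvector of an irreducible non-negative matrix is positive. So the set of parameters in this interval at which $\Psi/\Psi(p^0)$ is positive is both open and closed, and it is the whole interval.\qed
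\bigskip

Fix $\alpha\in(-4,1)$, and let $\kappa$ be given by~(\ref{eqparam}). By the error bound for the midpoint rule, $\rho_n=\rho+O(n^{-2})$ locally uniformly in $\kappa$. Since $d\alpha/d\kappa>0$, for large $n$ there is $\kappa_n=\kappa+O(n^{-2})$ with $\alpha_n(\kappa_n)=\alpha$. Define $\gamma_n,f_n,V_n$ as in~(\ref{eqparam}) and~(\ref{eqf}), with $\kappa_n$ and $\rho_n(\kappa_n)$ in place of $\kappa$ and $\rho$. Then $z_j^2=e^{f_n(t_j)}$, $\gamma_n=\gamma+O(n^{-2})$, and
\begin{equation}
V_n\to V\ \text{in}\ C^\infty([-\pi,\pi]),\qquad V_n(\pi)=V_n(-\pi),\qquad\sum_jV_n(t_j)=0 .
\label{eqVn}\end{equation}

\subsection{A determinant formula}

Suppose that no two monomers are adjacent. List in increasing order the even integers that are not in $X$, writing $x-1$ twice for each odd $x\in X$. Denote the $k$-th entry of the list by $2(k+H_k)$. We call $H$ the \defd{profile} of $X$. On the cylinder we lift $X$ periodically, so that $H$ has period $n$. On the half-plane we index the list so that $H$ has finite support.

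\begin{proposition}\label{propdet}
Let $-4<\alpha<1$, $\alpha\neq0$, and let $X$ consist of $2m$ non-adjacent monomers of total charge zero. For large $n$,
\begin{equation}
M_n(X)=\alpha^{-m}\det\Big[\frac1n\sum_{j=1}^ne^{i(k-l)t_j+H_kf_n(t_j)}\Big]_{k,l=1}^n ,
\label{eqdetn}\end{equation}
and
\begin{equation}
\boxed{\ M_\infty(X)=\alpha^{-m}\det\Big[\int_{-\pi}^\pi\frac{dt}{2\pi}\,e^{i(k-l)t+H_kf(t)}\Big]_{k,l\in\mathrm{supp}\,H}.\ }
\label{eqdetinf}\end{equation}
\end{proposition}

\underline{Proof}: Each of the $m$ particles at an odd site $x$ has a neighbour at $x-1$. By~(\ref{eqpush}) it can be moved onto that neighbour at the price of a factor $\alpha^{-1}$. The positions are then $2(k+H_k)$, and the entries of the determinant are
$$
z_j^{2(k+H_k)}u_j^{-k}=\rho_n^{2k}e^{ikt_j+H_kf_n(t_j)}.
$$
The matrix $(e^{ikt_j}/\sqrt n)$ is unitary, so~(\ref{eqratio}) gives~(\ref{eqdetn}), with any $n$ consecutive integers as the index set. Rows with $H_k=0$ are rows of the identity, and can be removed along with the corresponding columns. Convergence of Riemann sums gives~(\ref{eqdetinf}).\qed
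\bigskip

If monomers are adjacent, $M_\infty(X)$ exists for the same reason: $\Psi(p)/\Psi(p^0)$ is a determinant of Riemann sums, of size independent of $n$.

\subsection{A theorem on determinants}

Let $\Omega:=\mathbb C\setminus\{\pm1,\pm2,\dots\}$. A \defd{step} of a function $H:\Z_n\to\Z$ is an index $k$ with $H_{k+1}\neq H_k$.

\begin{theorem}\label{theodet}
Fix $m\geq1$, and let $n\to\infty$ along a sequence. Let $\gamma_n\to\gamma\in\Omega$, and let $V_n,V$ be any functions satisfying~(\ref{eqVn}). Let $H:\Z_n\to\Z$ have $2m$ steps $k_1,\dots,k_{2m}$, of sizes $q_i=H_{k_i+1}-H_{k_i}=\pm1$, whose mutual distances tend to infinity. Then
\begin{equation}
D_n:=\det\Big[\frac1n\sum_{j}e^{i(k-l)t_j+H_k(i\gamma_nt_j+V_n(t_j))}\Big]_{k,l=1}^n
=\big(E(\gamma,V)^m+o(1)\big)\prod_{i<j}|S(k_i-k_j)|^{\gamma_n^2q_iq_j}.
\end{equation}
\end{theorem}

For two steps and $n=\infty$ this is a Toeplitz determinant with a Fisher--Hartwig jump, whose regular part $V$ has a corner at the jump. For more steps the matrix is not Toeplitz.

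\subsubsection*{Proof of theorem~\ref{theomain} and corollary~\ref{corwick}}
Take any sequence of sets $X$ whose smallest distance tends to infinity. The profile has a step of size $q_i=(-1)^{x_i}$ for each monomer, and $k_i-k_j=(x_i-x_j)/2+O(m)$. Since $\alpha\neq0$, we have $\gamma\in(0,2)\setminus\{1\}\subset\Omega$. Also $(\gamma_n-\gamma)\log n\to0$. Thus proposition~\ref{propdet} and theorem~\ref{theodet} give~(\ref{eqmain}), provided that $A\neq0$.

The $\hat V_k$ are real, since $V(-t)=\overline{V(t)}$. If $\alpha>0$, then $\gamma<1$ and $G(1-\gamma)>0$. If $\alpha<0$, then $1<\gamma<2$ and $G(1-\gamma)=G(2-\gamma)/\Gamma(1-\gamma)<0$. In both cases $A>0$. As~(\ref{eqmain}) is uniform in $n$, we may let $n\to\infty$ first, which gives the half-plane formula. The corollary follows from~(\ref{eqmain}) and Ptolemy's identity $\ell_{13}\ell_{24}=\ell_{12}\ell_{34}+\ell_{14}\ell_{23}$.\qed

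\section{Proof of the theorem on determinants}\label{secdet}

Adding $1$ to $H$ multiplies $D_n$ by $\prod_je^{i\gamma_nt_j+V_n(t_j)}=1$, so we may assume $0\le H\le m$. The \defd{type} of a step is the pair $(H_{k_i},H_{k_i+1})$. Passing to a subsequence, we may assume that the types are fixed. We index matrices by $n$ consecutive integers, starting midway between two steps. Constants $C$ do not depend on $n$.

Let $\br j:=1+\mathrm{dist}(j,n\Z)$ and $d_k:=\min_i\br{k-k_i}$. We will use the elementary bounds
\begin{equation}
\begin{gathered}
d_l\le d_k\br{k-l},\qquad d_k+d_l\le C\br{k-l}\ \text{ if }H_k\ne H_l,\\
\sum_{k:\,d_k>R}d_k^{-2}\le\frac CR,\qquad\sum_j\br{k-j}^{-2}d_j^{-1}\le\frac C{d_k}.
\end{gathered}
\label{eqelem}\end{equation}
A quantity indexed by $k,l$ is \defd{local} if it converges whenever $k-k_i$ and $l-k_i$ are held fixed, to a limit that depends only on these two offsets, on the type of $k_i$, and on $\gamma$ and $V$.

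Set $y_k:=k+\gamma_nH_k$. Since $\gamma\in\Omega$ and the steps are far apart, $|S(y_k-y_l)|\ge C^{-1}\br{k-l}$ for $k\neq l$. We write $c(y):=S'(y)/S(y)=\frac\pi n\cot\frac{\pi y}n$, so that $c'=-S^{-2}$.

\subsection{Factorization}

Fix $s_0\ge2+m|\gamma|$. For $h\in\{0,\dots,m\}$, extend $e^{hV_n(t)+s_0t}$ to a smooth function of compact support, using a fixed linear extension operator. Fourier inversion gives
\begin{equation}
e^{hV_n(t)}=\int_{\mathrm{Im}\,s=s_0}\phi_h(s)e^{ist}\,ds,\qquad t\in[-\pi,\pi].
\label{eqphi}\end{equation}
The functions $\phi_h$ converge as $n\to\infty$, and decay faster than any power, uniformly in $n$. All integrals over $s$ below are along this line.

Let $F(y):=\prod_lS(y-y_l)$. By Cramer's rule and~(\ref{eqvdm}),
$$
e^{iyt_j}=\sum_l\frac{F(y)}{F'(y_l)S(y-y_l)}\,e^{iy_lt_j}.
$$
Put $y=y_k+s$ and integrate against $\phi_{H_k}$. This writes the matrix $[e^{iy_kt_j+H_kV_n(t_j)}]$ as the product of a matrix and $[e^{iy_lt_j}]$. We conjugate the first factor by $\mathrm{diag}(F'(y_k))$, and obtain
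\begin{equation}
D_n=D_n^0\,\det B,\qquad D^0_n:=\prod_{k<l}\frac{S(y_l-y_k)}{S(l-k)},
\label{eqfactor}\end{equation}
where
\begin{equation}
B_{kl}:=\int\phi_{H_k}(s)\frac{\Phi_k(s)}{S(y_k-y_l+s)}\,ds,\qquad\Phi_k(s):=\frac{F(y_k+s)}{F'(y_k)}.
\label{eqB}\end{equation}

\subsection{The power law}

\begin{lemma}\label{lempower}
The quantity $D_n^0\prod_{i<j}|S(k_i-k_j)|^{-\gamma_n^2q_iq_j}$ converges to a product of $2m$ constants, one for each step, which depend only on the type of the step and on $\gamma$.
\end{lemma}

\underline{Proof}: Let $v(j):=\log|S(j)|$ for $j\not\equiv0$ modulo $n$, and $v(0):=0$. Its discrete Laplacian satisfies $\Delta v(j)=-S(j)^{-2}+O(\br j^{-4})$ for $j\not\equiv0$. With $\delta:=\gamma_n(H_l-H_k)$, Taylor's formula gives
$$
\frac{S(l-k+\delta)}{S(l-k)}=(1+r_{kl})\exp\Big(\delta\,c(l-k)+\frac{\delta^2}2\Delta v(l-k)\Big).
$$
Here $r_{kl}=0$ if $H_k=H_l$, and $|r_{kl}|\le C\br{k-l}^{-3}$ in general.

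The terms linear in $\delta$ sum to zero over $k<l$, because $c$ is odd and periodic. For the quadratic terms, $\sum_j\Delta v(j)=0$ and summation by parts give
$$
\frac12\sum_{k<l}(H_l-H_k)^2\Delta v(l-k)=-\frac12\sum_{k,l}H_kH_l\,\Delta v(l-k)=\sum_{i<j}q_iq_j\,v(k_i-k_j).
$$
It remains to consider $\prod_{k<l}(1+r_{kl})$. By~(\ref{eqelem}), $|r_{kl}|\le C(d_k+d_l)^{-3}$, so the pairs with $d_k+d_l>R$ contribute $1+O(1/R)$. The $r_{kl}$ are local, and they tend to $0$ when $k$ and $l$ stay near different steps. The lemma follows.\qed

\subsection{The structure of $B$}

For a smooth function $\psi$ on $[-\pi,\pi]$, let
$$
\mathsf F(\psi)_{kl}:=\frac{(-1)^{k-l}}n\sum_j\psi(t_j)e^{i(k-l)t_j}.
$$
Then $\mathsf F(\psi\psi')=\mathsf F(\psi)\mathsf F(\psi')$ for any two functions $\psi,\psi'$. One summation by parts gives $|\mathsf F(\psi)_{kl}|\le C\br{k-l}^{-1}$. If $\psi(\pi)=\psi(-\pi)$, a second one gives $|\mathsf F(\psi)_{kl}|\le C\br{k-l}^{-2}$. Define
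$$
Q_{kl}:=\mathsf F(e^{H_kV_n})_{kl},\qquad W:=\mathsf F(V_n),\qquad U:=\mathsf F\Big(-i\frac{dV_n}{dt}\Big),\qquad\mathbf H:=\mathrm{diag}(H_k).
$$
We denote by $\mathcal A$ the class of (sequences of) matrices with entries $O(\br{k-l}^{-2})$, and by $\mathcal E$ the class with entries $O(d_k^{-1}d_l^{-1})$. Thus $Q,W\in\mathcal A$.

\begin{lemma}\label{lemB}
The entries of $B$ are local and $O(\br{k-l}^{-1})$. There is a diagonal matrix $\Theta$, with entries $\theta_k=O(1/d_k)$, such that
\begin{equation}
B-Q-\Theta\mathbf HQU\in\mathcal E .
\end{equation}
\end{lemma}

\underline{Proof}: Let $j$ range over the non-zero residues modulo $n$, represented with $|j|\le n/2$, and let $\delta_j:=\gamma_n(H_k-H_{k-j})$. Note that $\delta_j=0$ for $|j|<d_k-1$. Since $S(s)\prod_jS(j+s)/S(j)=\frac1\pi\sin\pi s$,
\begin{equation}
\Phi_k(s)=\frac{\sin\pi s}\pi\prod_j\frac{S(j+\delta_j+s)\,S(j)}{S(j+\delta_j)\,S(j+s)} .
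\label{eqPhi}\end{equation}
Set $\theta_k:=\sum_j(c(j+\delta_j)-c(j))$. The $j$-th term is $O(j^{-2})$, so $\theta_k=O(1/d_k)$.

For $|j|>4|s|$, the logarithm of the $j$-th factor of~(\ref{eqPhi}) is
\begin{equation}
\int_0^s\big(c(j+\delta_j+\sigma)-c(j+\sigma)\big)\,d\sigma=s\big(c(j+\delta_j)-c(j)\big)+O(|s|^2|j|^{-3}).
\label{eqfar}\end{equation}
The product of these factors is therefore bounded. For $|j|\le4|s|$, the $j$-th factor is at most $(1+C/|S(j+s)|)(1+C/|j|)$ in modulus. On our line $|S(j+s)|\ge C^{-1}(1+\mathrm{dist}(j+\mathrm{Re}\,s,n\Z))$, so the product of these factors is at most $C|s|^C$. We conclude that
\begin{equation}
\Phi_k(s)=\frac{\sin\pi s}\pi\,(1+\theta_ks)+O(|s|^Cd_k^{-2}).
\label{eqPhiexp}\end{equation}
Indeed, if $d_k-1>4|s|$, then only factors with $|j|>4|s|$ differ from $1$, and we sum~(\ref{eqfar}). Otherwise $d_k\le C|s|$, and the polynomial bound is enough.

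Both $|S(y_k-y_l+s)|$ and $|S(k-l+s)|$ are at least $C^{-1}\br{k-l}/|s|$. This gives the bound on $B_{kl}$. By~(\ref{eqfar}), the product~(\ref{eqPhi}) converges uniformly in $n$ at fixed $s$, so $B_{kl}$ is local by dominated convergence.

In~(\ref{eqB}), replace $S(y_k-y_l+s)$ by $S(k-l+s)$, and $\Phi_k$ by the main term of~(\ref{eqPhiexp}). The error is at most
$$
C\,\mathbf 1_{H_k\neq H_l}\br{k-l}^{-2}+C\,d_k^{-2}\br{k-l}^{-1},
$$
which is in $\mathcal E$ by~(\ref{eqelem}). Finally,
$$
\frac{\sin\pi s}{\pi S(k-l+s)}=\frac{(-1)^{k-l}}n\sum_je^{i(k-l+s)t_j}.
$$
By~(\ref{eqphi}) and its derivative in $t$, the main term is therefore $Q_{kl}+\theta_kH_k(QU)_{kl}$.\qed

\subsection{Localization near the steps}

\begin{lemma}\label{lemloc}
$\det B$ converges to a product of $2m$ constants, one for each step, which depend only on the type of the step and on $\gamma$ and $V$.
\end{lemma}

\underline{Proof}: The class $\mathcal A$ is closed under products, and $\sup_{k,l}\br{k-l}^2|Y_{kl}|$ is, up to a constant, a submultiplicative norm on it. By~(\ref{eqelem}),
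\begin{equation}
\mathcal A\mathcal E\subset\mathcal E,\qquad\mathcal E\mathcal A\subset\mathcal E,\qquad[\mathbf H,\mathcal A]\subset\mathcal E,\qquad\Theta\mathbf HU\mathcal E\subset\mathcal E .
\label{eqideal}\end{equation}
For the last inclusion we use $\sum_j\br{k-j}^{-1}d_j^{-1}\le C$, which is the Cauchy--Schwarz inequality.

Let $P:=e^{-\mathbf HW}\in\mathcal A$. Its entries are local, as one sees from the exponential series. The diagonal of $W$ vanishes by~(\ref{eqVn}), so $\det P=1$. For $0\le\tau\le1$ let $Q(\tau)_{kl}:=\mathsf F(e^{\tau H_kV_n})_{kl}$. Then $dQ/d\tau=\mathbf HQ(\tau)W$, so
$$
\frac d{d\tau}\big(Q(\tau)e^{-\tau\mathbf HW}\big)=[\mathbf H,Q(\tau)]\,We^{-\tau\mathbf HW}\in\mathcal E ,
$$
uniformly in $\tau$. Hence $QP-I\in\mathcal E$.

Next, $U$ commutes with each $\mathsf F(e^{hV_n})$, so
$$
(QU-UQ)_{kl}=\sum_jU_{kj}\big(\mathsf F(e^{H_kV_n})-\mathsf F(e^{H_jV_n})\big)_{jl}.
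$$
Only indices with $H_j\ne H_k$ contribute, and for these $|U_{kj}|\le C/d_j$. The sum is therefore $O(1/d_l)$, and $\Theta\mathbf H(QU-UQ)\in\mathcal E$. Combining this with lemma~\ref{lemB} and~(\ref{eqideal}), we find that $K:=BP-I$ satisfies
$$
K-\Theta\mathbf HU\in\mathcal E .
$$

The diagonal entries of $U$ are midpoint sums for $\frac{-i}{2\pi}(V_n(\pi)-V_n(-\pi))=0$, so they are $O(n^{-2})$. This is the point where it matters that the whole jump of the symbol was put in $\gamma_n$. We obtain
\begin{equation}
|K_{kl}|\le\frac C{d_k}\Big(\frac1{\br{k-l}}+\frac1{d_l}\Big),\qquad|K_{kk}|\le\frac C{d_k^2}.
\label{eqK}\end{equation}
Let $K^R$ be obtained from $K$ by setting to zero the entries with $d_k>R$ or $d_l>R$. By~(\ref{eqK}), the trace and the Hilbert--Schmidt norm of $K$ are bounded, and those of $K-K^R$ are $O(R^{-1/2})$. The regularized determinant $\det(I+K)e^{-\tr K}$ is Lipschitz on Hilbert--Schmidt balls, uniformly in the dimension \cite[chapter 9]{Si05}. Hence
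\begin{equation}
\det B=\det(I+K)=\det(I+K^R)+O(R^{-1/2}).
\label{eqtrunc}\end{equation}

The entries $(BP)_{kl}=\sum_jB_{kj}P_{jl}$ are local by dominated convergence, and they are $O(\br{k-l}^{-1})$. So, for fixed $R$, $K^R$ converges to a block diagonal matrix, with one block for each step. Each block is a finite section of an infinite matrix that depends only on the type, $\gamma$ and $V$. This infinite matrix inherits~(\ref{eqK}), so the determinants of the identity plus its sections converge as $R\to\infty$. Together with~(\ref{eqtrunc}), this proves the lemma.\qed

\subsection{Conclusion}

By~(\ref{eqfactor}) and lemmas~\ref{lempower} and~\ref{lemloc},
$$
D_n\prod_{i<j}|S(k_i-k_j)|^{-\gamma_n^2q_iq_j}\longrightarrow\prod_ie(H_{k_i},H_{k_i+1})
$$
for some constants $e(h,h\pm1)$ that depend on $\gamma$ and $V$. The product $e(h,h+1)e(h+1,h)$ is the limit for a profile with two steps and values $h,h+1$. Since $D_n$ is invariant under $H\to H+1$, this product does not depend on $h$. Call it $E_*(\gamma)$. A periodic profile has as many steps of type $(h,h+1)$ as of type $(h+1,h)$, so the limit is $E_*(\gamma)^m$ in general.

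To identify $E_*$, take $V_n:=V-\frac1n\sum_jV(t_j)$, and let $H$ be the indicator of $r$ consecutive sites. Let $\mathsf T_r(\psi):=[\hat\psi_{k-l}]_{k,l=1}^r$. Letting $n\to\infty$ first, we find
\begin{equation}
r^{\gamma^2}\det\mathsf T_r(e^{i\gamma t+V})\longrightarrow E_*(\gamma)\qquad(r\to\infty).
\label{eqtoep}\end{equation}
The convergence is locally uniform on $\Omega$, because we allowed any sequence $\gamma_n\to\gamma$. So $E_*$ is analytic on the connected set $\Omega$. By lemma~\ref{lemFH} it equals $E(\gamma,V)$ for real $|\gamma|<1/2$, and hence on all of $\Omega$. This proves theorem~\ref{theodet}.\qed

\section{Crossing edges with positive weights}\label{secpos}

\subsection{A linear relation between boundary correlations}

Each interior site of the rectangle belongs to two cells, and each boundary site to one. The edges that belong to no cell will be called \defd{outer}. They lie on the boundary, and pair up the boundary sites other than the corners. In particular, a white site $x\in\Gamma$ is paired with its right neighbour $x+1$.

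Sum over the dimers inside a cell. Its weight is $1$ if they cover no corner, $1+\epsilon^2$ if they cover two adjacent corners, and $2+4\epsilon^2$ if they cover all four. Define $\lambda>0$ and $\eta\in(\pi/4,\pi/2)$ by
\begin{equation}
\lambda^2:=2+4\epsilon^2,\qquad2\cos\eta:=\frac\lambda{1+\epsilon^2},\qquad\text{so that}\qquad\Delta:=-\cos2\eta=\frac{\epsilon^4}{(1+\epsilon^2)^2}.
\end{equation}
The weight of a cell that covers $k$ corners is $(1+\epsilon^2)\lambda^{k/2-1}$, multiplied by $2\cos\eta$ if $k\in\{0,4\}$. We also set
\begin{equation}
\chi:=-e^{-i\eta},\qquad\zeta:=e^{-4i\eta},\qquad\mu:=\lambda+\chi .
\end{equation}

Order the boundary sites counterclockwise, starting from $(1,1)$. For a set $X$ of boundary sites, let $N_X(y)$ be the number of white sites minus the number of black sites of $X$ that come strictly before $y$.

\begin{lemma}\label{lemcurrent}
There are numbers $\omega_y$, indexed by the black boundary sites, with $|\omega_y|\le\lambda+1$ and $\omega_y=\mu$ on $\Gamma$, such that the following holds. If $X\subset\Gamma$ consists of non-adjacent sites, with one more white site than black sites, then
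\begin{equation}
\sum_{y\notin X\ \mathrm{black}}\omega_y\zeta^{N_X(y)}M(X\cup y)
+\chi\sum_{x\in X\ \mathrm{white}}\zeta^{N_X(x)}\Big(M(X\setminus x)-(1+\zeta)M(X\cup\{x+1\})\Big)=0 .
\label{eqcurrent}\end{equation}
\end{lemma}

\underline{Proof}: For a set $I$ of boundary sites, let $Z^c(I)$ be the partition function with monomers on $I$ and with no outer edge used.

Join the centre of each cell to its four corners by \defd{legs}. Direct a leg towards the centre if its corner is black and covered by the cell, or white and not covered by the cell. Direct it away from the centre otherwise. The two legs at an interior site are then directed consistently. Each centre has two incoming legs, and they are opposite exactly when $k\in\{0,4\}$. This is a six-vertex configuration. At a boundary site $j$, set $\sigma_j=+1$ if the leg points inwards, and $\sigma_j=-1$ if not. Thus $\sigma_j=+1$ exactly when $j$ is black and not in $I$, or white and in $I$. We have
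\begin{equation}
Z^c(I)=\mathrm{const}\cdot\lambda^{-|I|/2}\,Y(\sigma),
\label{eqgauge}\end{equation}
where $Y(\sigma)$ is the six-vertex partition function with weight $2\cos\eta$ for opposite incoming legs, and weight $1$ otherwise.

Following \cite{BKW76}, split each vertex into two non-crossing directed strands, each making a quarter turn. Give weight $e^{i\eta/2}$ to a right turn and $e^{-i\eta/2}$ to a left turn. The sum over splittings reproduces the vertex weights. The strands form closed loops, and arcs that pair up the boundary sites without crossing.

Let $\tau_j$ be the outward direction of the leg at $j$, counted in quarter turns counterclockwise from south-west, and followed continuously along the boundary. On the bottom, right, top and left sides respectively, $\tau_j=0,2,2,4$ at black sites and $\tau_j=1,1,3,3$ at white sites, with $\tau=0$ at $(1,1)$. The total turning of a simple arc is determined by its endpoints. For an arc directed from $j$ to a later site $l$, the number of left turns minus the number of right turns is $\tau_l-\tau_j-2$. Therefore
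$$
Y(\sigma)=\sum_\pi Y_\pi\prod_{(j<l)\in\pi}e^{-i\sigma_j\eta(\tau_l-\tau_j-2)/2}.
$$
The sum is over the non-crossing pairings $\pi$ in which every pair has opposite signs, and $Y_\pi$ does not depend on $\sigma$.

Now let $\sum_j\sigma_j=2$, and let $\sigma^j$ be $\sigma$ with the sign at $j$ reversed. We claim that
\begin{equation}
\sum_{j:\,\sigma_j=+1}e^{i\eta\tau_j}\,(-e^{-2i\eta})^{\sum_{l<j}\sigma_l}\;Y(\sigma^j)=0 .
\label{eqscreen}\end{equation}
A pairing that contributes has exactly one pair $j<l$ with $\sigma_j=\sigma_l=+1$, and all its other pairs have opposite signs. It contributes to the terms $j$ and $l$ only. The signs strictly between $j$ and $l$ sum to zero, so the ratio of the two contributions is
$$
e^{i\eta(\tau_l-\tau_j)}\cdot(-e^{-2i\eta})\cdot e^{-i\eta(\tau_l-\tau_j-2)}=-1 .
$$
This proves the claim.

Let $I$ have one more white site than black sites. Then $\sum_{l<j}\sigma_l$ equals $2N_I(j)$ for black $j$, and $2N_I(j)+1$ for white $j$. By~(\ref{eqgauge}), equation~(\ref{eqscreen}) becomes
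\begin{equation}
\lambda\sum_{j\notin I\ \mathrm{black}}e^{i\eta\tau_j}\zeta^{N_I(j)}Z^c(I\cup j)
+\chi\sum_{j\in I\ \mathrm{white}}e^{i\eta(\tau_j-1)}\zeta^{N_I(j)}Z^c(I\setminus j)=0 .
\label{eqZc}\end{equation}
We sum this over all $I$ that are the union of $X$ and of some outer edges disjoint from $X$, and collect the terms.
\begin{itemize}
\item For each black $y\notin X$, the first sum gives $\lambda e^{i\eta\tau_y}\zeta^{N_X(y)}Z(X\cup y)$.
\item Let $j\notin X$ be white, and paired with a black site $y\notin X$. On the bottom and top sides, $j$ precedes $y$ and $\tau_j=\tau_y+1$. The second sum then gives $\chi e^{i\eta\tau_y}\zeta^{N_X(y)}Z(X\cup y)$. On the other two sides, $j$ follows $y$, $\tau_j=\tau_y-1$ and $N_I(j)=N_X(y)-1$. We get the same expression with $\bar\chi$ in place of $\chi$.
\item For white $j=x\in X$, the outer edge $\{x,x+1\}$ is never used. The second sum gives $\chi\zeta^{N_X(x)}\big(Z(X\setminus x)-Z(X\cup\{x+1\})\big)$.
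\end{itemize}
Let $\omega_y$ be $e^{i\eta\tau_y}$ times $\mu$ on the bottom and top sides, times $\bar\mu$ on the right and left sides, and times $\lambda$ at the two black corners. For $y=x+1$ with $x\in X$, the second item is absent, and the total coefficient of $Z(X\cup y)$ is
\begin{equation}
\zeta^{N_X(x)}(\lambda\zeta-\chi)=\zeta^{N_X(x)}\big(\mu\zeta-\chi(1+\zeta)\big).
\label{eqspecial}\end{equation}
Dividing by $Z(\emptyset)$ gives~(\ref{eqcurrent}).\qed

\subsection{Proof of theorem~\ref{theopos}}

For $\epsilon\le1$ we have $\lambda+1<3.45$ and $\Delta\ge\epsilon^4/4$. Moreover
$$
\mathrm{Im}\,\mu=\mathrm{Im}\,\chi=\sin\eta\ge2^{-1/2},\qquad|1+\zeta|=2\Delta,
$$
and $|\mu|\le\lambda$, because $2\lambda\cos\eta\ge1$.

Take $X=\{x_1\}$ in~(\ref{eqcurrent}), multiply by $e^{2i\eta}\bar\mu$, and take the real part. For $y\in\Gamma\setminus\{x_1+1\}$ the coefficient of $M(x_1,y)$ is $\mu$ or $\mu\zeta$, and in both cases it becomes $-\Delta|\mu|^2$. The remaining terms from $\Gamma$ are
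$$
\chi\,(1-\mathfrak p)+\lambda\zeta\,\mathfrak p,\qquad\mathfrak p:=M(x_1,x_1+1).
$$
Here $\mathfrak p\in[0,1]$, since it is the probability of an edge. We have
$$
\mathrm{Re}(\chi e^{2i\eta}\bar\mu)=-\lambda\cos\eta-\Delta<0,\qquad
\mathrm{Re}(\lambda\zeta e^{2i\eta}\bar\mu)=-\lambda^2\Delta-\lambda\cos\eta\le-\Delta|\mu|^2 .
$$
It follows that $\Delta|\mu|\sum_{y\in\Gamma}M(x_1,y)\le(\lambda+1)\sum_{y\notin\Gamma}M(x_1,y)$, which implies~(\ref{eqpos1}).

Now let $X=\{x_1,x_2,x_3\}$ and $M_{ij}:=M(x_i,x_j)$. Denote by $\Omega_y$, $\Omega^1_y$ and $\Omega^3_y$ the total coefficients of the term with a monomer at $y$ in~(\ref{eqcurrent}), written for $X$, $\{x_1\}$ and $\{x_3\}$ respectively. Set $\Omega_{x_2}:=0$. By~(\ref{eqspecial}), $|\Omega_y|\le\lambda+1$. The three relations are
$$
\sum_y\Omega_yM(X\cup y)=-\chi(M_{12}+M_{23}),\qquad\sum_y\Omega^1_yM(x_1,y)=\sum_y\Omega^3_yM(x_3,y)=-\chi .
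$$
Inserting~(\ref{eqW}), we get
$$
\sum_y\Omega_y\mathcal W(y)=M_{23}\sum_y(\Omega^1_y-s_1\Omega_y)M(x_1,y)+M_{12}\sum_y(\Omega^3_y-s_3\Omega_y)M(x_3,y).
$$
The coefficients on the right vanish except for the following $y\in\Gamma$:
$$
\begin{array}{c|ccccc}
y&x_1+1&(x_1+1,x_2)&x_2&(x_2,x_3)&x_3+1\\\hline
\Omega^1_y-s_1\Omega_y&0&0&\mu\zeta&\mu(1+\zeta)&\chi(1+\zeta)\\
\Omega^3_y-s_3\Omega_y&\lambda(1+\zeta)&\mu(1+\zeta)&\mu&0&0
\end{array}
$$
We arrive at the exact sum rule
\begin{equation}
\begin{aligned}
\frac1{1+\zeta}\sum_y\Omega_y\mathcal W(y)={}&\mu M_{23}\sum_{x_2<y<x_3}M(x_1,y)+\mu M_{12}\sum_{x_1+1<y\le x_2}M(x_3,y)\\
&+\lambda M_{12}M(x_3,x_1+1)+\chi M_{23}M(x_1,x_3+1).
\end{aligned}
\end{equation}
Every term on the right has a non-negative imaginary part. Keeping only the first,
$$
(\lambda+1)\sum_y|\mathcal W(y)|\ge2\Delta\sin\eta\;M_{23}\sum_{x_2<y<x_3}M(x_1,y),
$$
which implies~(\ref{eqpos2}).\qed

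\subsection{Proof of corollary~\ref{corpos}}

The first statement follows from~(\ref{eqpos1}) and Fatou's lemma.

For the second, superpose a covering with monomers at $x_1,x_2,x_3,y$ and a covering with no monomers. The graph is bipartite, so the alternating path that starts at $x_1$ ends at $x_2$ or at $y$. Exchanging the two coverings along this path is injective and preserves the weight. Hence
$$
M(x_1,x_2,x_3,y)\le M_{12}M(x_3,y)+M_{23}M(x_1,y),
$$
and $|\mathcal W(y)|$ is at most twice the right side. Under the hypotheses, $B_L^2\mathcal W$ is therefore uniformly integrable. By~(\ref{eqpos2}) its $L^1$ norm is bounded away from zero, so it cannot tend to zero in measure.\qed

\appendix

\section{The constant for a small jump}\label{appconst}

We use the following case of the Fisher--Hartwig theorem \cite{Ba79} (see also \cite[theorem 1.1]{DIK11}, where the jump is placed at $t=0$). If $V$ is a trigonometric polynomial with $\hat V_0=0$, and $\gamma$ is real with $|\gamma|<1/2$, then
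\begin{equation}
r^{\gamma^2}\det\mathsf T_r(e^{i\gamma t+V})\longrightarrow E(\gamma,V).
\label{eqFH}\end{equation}
Our $V$ is not smooth on the circle, so we need a small extension.

\begin{lemma}\label{lemFH}
For real $|\gamma|<1/2$, (\ref{eqFH}) holds whenever $\hat V_0=0$ and $\hat V_k=O(k^{-2})$.
\end{lemma}

\underline{Proof}: Let $\mathcal B$ be the Banach space of functions with $\hat V_0=0$ and $\|V\|:=\sup_k|k|^{7/4}|\hat V_k|<\infty$. Our $V$ is a limit of trigonometric polynomials in $\mathcal B$, and $E(\gamma,\cdot)$ is continuous on $\mathcal B$. Let $\varphi:=e^{i\gamma t}$. It suffices to show that the entire functions
$$
V\mapsto\det\mathsf T_r(e^V\varphi)/\det\mathsf T_r(\varphi)
$$
are bounded on balls of $\mathcal B$, uniformly in $r$, since they are then equicontinuous.

Let $\Pi$ be the projection on the Fourier modes $1,\dots,r$. The frequencies $2^j\le|k|<2^{j+1}$ of $V$ contribute to $\Pi V(1-\Pi)$ an operator of rank at most $2^{j+2}$ and of Hilbert--Schmidt norm at most $C2^{-3j/4}\|V\|$. Its trace norm is thus at most $C2^{-j/4}\|V\|$. Summing over $j$, we see that
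$$
\mathsf T_r(V\psi)-\mathsf T_r(V)\mathsf T_r(\psi)=\Pi V(1-\Pi)\psi\Pi
$$
has trace norm at most $C\|V\|\|\psi\|_\infty$. Differentiating $e^{-\tau\mathsf T_r(V)}\mathsf T_r(e^{\tau V}\varphi)$ in $\tau$ now shows that
$$
e^{-\mathsf T_r(V)}\mathsf T_r(e^V\varphi)=\mathsf T_r(\varphi)+J,
$$
where the trace norm of $J$ is bounded in terms of $\|V\|$ alone. Since $\tr\mathsf T_r(V)=0$, the ratio of determinants equals $\det(I+\mathsf T_r(\varphi)^{-1}J)$. Finally $\mathrm{Re}\,\varphi\ge\cos\pi\gamma>0$, so $\|\mathsf T_r(\varphi)^{-1}\|\le1/\cos\pi\gamma$, and the ratio is bounded.\qed

\section{The interaction as extra edges}\label{appcross}

Start from the honeycomb graph with all weights equal to $1$, and subdivide each vacant and each moving edge into three. This does not change the model, if we call a subdivided edge occupied when its middle third is empty. We delete the boundary vertices after subdividing, and place a monomer at an even $x$ on the pendant vertex that this creates.

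For a staying edge $\{w,b\}$, let $w_V,w_M$ be the neighbours of $w$ on its vacant and moving edges, and let $b_V,b_M$ be those of $b$. Add an edge $\{w_M,b_M\}$ of weight $\epsilon$, which is a crossing edge, and an edge $\{w_V,b_M\}$ of weight $-\epsilon$.

Sum over the dimers among these six vertices. If all four subdivided edges are occupied, the weight is $\epsilon-\epsilon=0$. If only those at $w_M,b_M$ are occupied, it is $1+\epsilon$. If only those at $w_V,b_M$ are occupied, it is $1-\epsilon$. The other weights are unchanged. So a maximal block of $k$ adjacent moving particles has weight $(1+\epsilon)^{k-1}(1-\epsilon)$. This is the interacting model with
$$
a=1-\epsilon,\qquad g=\frac{1+\epsilon}{1-\epsilon},\qquad\alpha=2\epsilon ,
$$
and theorem~\ref{theomain} applies for $-1<\epsilon<1/2$, $\epsilon\ne0$.

\section{Examples}\label{appex}

\subsection{A cylinder with four columns}
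For $n=2$, let $\psi:=\Psi(0,1)/\Psi(0,2)$. The eigenvalue equations give
$$
1+a/\psi+a^2g=1+2a\psi+a^2,
$$
that is, $2\psi^2-\alpha\psi-1=0$. Lemma~\ref{lembethe} gives $2\psi=z_1+z_2$, where $z_1z_2=1$ and $z_1^2/u_1=-z_2^2/u_2$. These relations lead to the same equation.

\subsection{A rectangle with two cells}
Take $L=2$, $L'=1$ and $x=(2,1)$, and write $\beta:=1+\epsilon^2$. Then $Z(\emptyset)=\lambda^4+\beta^2$. For $y=(1,1),(3,1),(4,2),(2,2)$, the values of $Z(x,y)$ are $\beta\lambda^2,\beta^2,\beta^2,\beta\lambda^2$ respectively. After multiplication by $Z(\emptyset)$, the left side of~(\ref{eqcurrent}) is
$$
\lambda\,(\lambda^2+\beta\chi^2)\big(\beta(1+\chi^2)+\lambda\chi\big).
$$
It vanishes because $\lambda=2\beta\cos\eta=-\beta(\chi+\chi^{-1})$.

\end{document}
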